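# Bipartite and Eulerian partial duals from one two-colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huggett and Moffatt characterized the bipartite partial duals of a plane graph $G$ in two ways: by vertex degrees in $G$ and $G^*$, and by all-crossing directions of the medial graph. They also characterized the Eulerian partial duals. We give one short proof of all these results by assigning signs to the faces of the overlay $G\cup G^*$. The proof starts from the definition of a partial dual and uses no theorem about partial duality.

## 1. The theorem and its earlier proofs

Graphs are finite and may have loops and parallel edges. As in [9], a *plane graph* is cellularly embedded in the sphere, so it is connected. A graph is *Eulerian* if it is connected and all its degrees are even.

Let $G=(V,E)$ be a plane graph with dual $G^*$, and let $A\subseteq E$. Write $A^c=E\setminus A$. Let $G|_A$ be the subgraph formed by the edges in $A$, and let $G^*|_{A^c}$ be the subgraph formed by the dual edges $e^*$ with $e\notin A$. The definition of the partial dual $G^A$ is recalled in Section 2.

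The *medial graph* $G_m$ has a vertex $x_e$ on each edge $e$ of $G$. It has an edge $x_ex_{e'}$ for each corner of a face of $G$ between consecutive edges $e,e'$. The faces of $G_m$ containing vertices of $G$ are *black*, and the others are *white*.

A direction of the edges of $G_m$ is *all-crossing* if the half-edges at every vertex read in, in, out, out in cyclic order. Given such a direction, $e$ is a *$c$-edge* if the angle between the two half-edges entering $x_e$ is black, and a *$d$-edge* if it is white.

The following statement combines the two main theorems of [9].

**Theorem (Huggett and Moffatt).** *Let $G$ be a plane graph and $A\subseteq E(G)$.*

**(I)** *The following are equivalent:*

- (a) *$G^A$ is bipartite;*
- (b) *every component of $G|_A$ and of $G^*|_{A^c}$ is Eulerian;*
- (c) *$A$ is the set of $c$-edges of an all-crossing direction of $G_m$.*

**(II)** *$G^A$ is Eulerian if and only if $G|_A$ and $G^*|_{A^c}$ are bipartite.*

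### Earlier proofs

Huggett and Moffatt [9] first identify $G^A$, as an abstract graph, with the dual of a non-cellular subgraph of $G\cup G^*$. They do this by checking the hypotheses of Moffatt's extension of Edmonds' duality criterion [10, Theorem 26]. This gives (a)⇔(b) and (II). To reach (c), they show that the regions of that subgraph are discs or annuli, and then propagate an orientation through the blocks of its dual.

The most direct earlier proof of (a)⇔(c) that I know is due to Deng and Jin [3, Theorem 4.1], and it works on every orientable surface. For (c)⇒(a), they label each medial edge by the side on which its black face lies. For (a)⇒(c), they pass to an arrow presentation of a second partial dual, $G^{A^c}$. They use the identity $(G^A)^*=G^{A^c}$ and the invariance of orientability under partial duality, and then convert the arrows into a medial direction. They do not reprove (a)⇔(b) or (II).

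The medial characterization has been extended to all ribbon graphs by Deng, Jin and Metsidik [4]. Dunshee and Ellingham [5] treat twisted duals using parity conditions on closed walks in edge-coloured flag graphs. Han and Metsidik [7, 8] treat hypermaps using left–right labels and signs on flags. Yan and Jin [11, Theorem 15] derive a delta-matroid analogue of (a)⇔(b) and (II) from the duality between Eulerian and bipartite binary matroids.

### What is new

The contribution is the proof. We show that (a), (b) and (c) each assert the existence of the same signing of the faces of $G\cup G^*$.

- Both directions of (a)⇔(c) come from one entrywise product of $2\times2$ sign matrices. No block decomposition, arrow presentation, second partial dual or orientability theorem is needed. The surface of $G^A$ is never used.
- Both (a)⇔(b) and (II) come from the same signings and the Jordan curve theorem. This replaces the Edmonds–Moffatt criterion and needs no matroid theory. Even the classical case $A=\emptyset$ is not assumed.

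Several ingredients have earlier sources. The wall graph below is the graph $\Phi$ of [9]. The encoding of directions by signs is the left–right labelling of [3], so our implication (c)⇒(a) is essentially theirs. The local description of $G^A$ in Section 2 is a form of those in [1, 2, 6].

## 2. Tiles and walls

The theorem is trivial if $E=\emptyset$, so assume $E\ne\emptyset$.

Draw $G$ and $G^*$ together, with $e$ and $e^*$ crossing at $x_e$. Call the faces of this overlay *tiles*. There is one tile for each corner of $G$. It is a quadrilateral $v,x_e,f,x_{e'}$, where $v$ is a vertex of $G$ and $f$ is a vertex of $G^*$. Its diagonal $x_ex_{e'}$ is the medial edge of that corner. Thus **each tile contains exactly one edge of $G_m$**.

The *wall* of $e$ is $e$ itself if $e\in A$, and is $e^*$ if $e\notin A$. Walls do not cross, so they form a graph drawn in the sphere:
$$W=G|_A\ \sqcup\ G^*|_{A^c}.$$

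We always view the crossing $x_e$ with its wall horizontal. Here $e=uv$ and $e^*=fg$:

```
       e in A                 e not in A

         f                        u
      1  :  2                  1  :  2
   u ====x==== v            f ====x==== g
      3  :  4                  3  :  4
         g                        v
```

Tiles 1 and 2 are the *upper* tiles at $x_e$, and tiles 3 and 4 are the *lower* tiles. One medial half-edge meets $x_e$ in each quadrant. The four tiles need not be distinct, and nothing below assumes that they are.

**The partial dual.** We need only the underlying abstract graph of $G^A$, which is defined as follows [1]. Thicken the vertices of $G$ to small discs and its edges to thin ribbons. The vertices of $G^A$ are the boundary circles of the union of all the discs and the ribbons in $A$. These circles meet each ribbon $e$ in two *attaching arcs*: its two long sides if $e\in A$, and its two ends if $e\notin A$. The edge $e$ of $G^A$ joins the circles containing these two arcs.

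We restate this in terms of tiles. Along each circle, attaching arcs alternate with *corner arcs*, the arcs of disc boundaries between consecutive ribbons. Each tile contains exactly one corner arc. A long side of the ribbon $e$ crosses a half of $e^*$, and an end crosses a half of $e$. So in both pictures the two attaching arcs cross the two dotted segments. One links the corner arcs of tiles 1 and 2, and the other links those of tiles 3 and 4. The definition therefore reads:

> **(D)** Take one point for each tile. At every crossing $x_e$, identify the two upper tiles, identify the two lower tiles, and join the upper pair to the lower pair by an edge $e$. The resulting graph is $G^A$.

Neighbouring tiles give equal or adjacent vertices, so $G^A$ is connected.

## 3. The proof

A *signing* gives each tile a sign $+$ or $-$. For $X\subseteq E$, an *$X$-signing* is a signing that changes sign across both halves of the wall of each $e\in X$, and across no other segment of the overlay. Equivalently, the four signs at $x_e$ are
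$$
\pm\begin{pmatrix}+&+\\-&-\end{pmatrix}\ \text{ if } e\in X,
\qquad
\pm\begin{pmatrix}+&+\\+&+\end{pmatrix}\ \text{ if } e\notin X.
$$

A *cut* of a graph is the set of edges whose ends have opposite signs, for some assignment of signs to the vertices. An *even-degree set* is a set of edges that meets every vertex an even number of times, with loops counted twice. Such a set splits into edge-disjoint cycles, as one sees by removing one cycle at a time.

**Step 1.** *An $X$-signing exists if and only if $X$ is a cut of $G^A$.*

By (D), assigning signs to the vertices of $G^A$ is the same as choosing a signing in which, at every crossing, the upper tiles agree and the lower tiles agree. The ends of $e$ have opposite signs exactly when the upper and lower signs at $x_e$ differ. ∎

**Step 2.** *An $X$-signing exists if and only if the walls of $X$ form an even-degree set in $W$.*

Given an $X$-signing, walk once around a vertex of $W$. The sign changes exactly when we cross a wall of $X$, and it changes an even number of times.

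Conversely, split the walls of $X$ into edge-disjoint cycles. Each is a simple closed curve in the sphere, so it has two sides by the Jordan curve theorem. For each cycle, sign the tiles $+$ on one side and $-$ on the other. The product of these signings is an $X$-signing. ∎

**Step 3.** *The $E$-signings correspond bijectively to the all-crossing directions of $G_m$ whose set of $c$-edges is $A$.*

First direct every medial edge with its black face on the left. Black and white angles alternate around $x_e$, so the half-edges there alternate in, out, in, out. Now, given a signing, reverse the medial edges in the negative tiles. This is a bijection from signings to directions of $G_m$.

Record a direction at $x_e$ by writing $+$ in a quadrant if its half-edge enters and $-$ if it leaves. Up to an overall sign, this record is the entrywise product of the tile signs with the alternating pattern. Multiplication by that pattern is its own inverse, and
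$$
\begin{pmatrix}+&+\\-&-\end{pmatrix}\circ
\begin{pmatrix}+&-\\-&+\end{pmatrix}=
\begin{pmatrix}+&-\\+&-\end{pmatrix}.
$$
So a signing is an $E$-signing exactly when, at every $x_e$, the two left half-edges enter and the two right ones leave, or vice versa.

The left and right angles are the ones containing the wall. They are the two black angles if $e\in A$, and the two white angles if $e\notin A$. The condition therefore says exactly that the direction is all-crossing, with $c$-edges $A$ and $d$-edges $A^c$. ∎

**Proof of (I).** Condition (a) says that $E$ is a cut of $G^A$. Condition (b) says that the set of all walls is an even-degree set. By Steps 1, 2 and 3 respectively, each of (a), (b) and (c) is equivalent to the existence of an $E$-signing. ∎

**Proof of (II).** The size of a cut is congruent modulo 2 to the sum of the degrees of the negative vertices. Hence the connected graph $G^A$ is Eulerian if and only if all its cuts have even size. By Steps 1 and 2, this holds if and only if every even-degree set in $W$ has even size. Since these sets are the edge-disjoint unions of cycles, this holds if and only if $W=G|_A\sqcup G^*|_{A^c}$ has no odd cycle, that is, is bipartite. ∎

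## 4. Other known results recovered

**Orientable surfaces.** Description (D) and Step 1 hold for a connected graph cellularly embedded in any closed surface. Step 3 needs only a consistent meaning of "left". So the same proof gives (a)⇔(c) on every orientable surface, which is the theorem of Deng and Jin [3]. Planarity is needed only for the converse in Step 2.

**The structural theorem of [9].** On any closed surface, delete the walls and all vertices of $G$ and $G^*$. What remains consists of the open tiles, glued across the dotted segments. By (D), its components are the vertices of $G^A$, and the edge $e$ joins the components on the two sides of its wall. Thus $G^A$ is abstractly isomorphic to the dual of $(G\cup G^*)-(A^c\cup A^*)$, formed with one vertex in each region. This is the result proved in Section 5 of [9].

**Counting.** Suppose $G$ is plane and $G_m$ has $k$ straight-ahead circuits. An all-crossing direction is a choice of direction for each circuit, so there are $2^k$ of them. A connected bipartite graph has exactly two proper colourings by $\pm$. By the correspondences in Steps 1 and 3, exactly $2^{k-1}$ sets $A$ make $G^A$ bipartite. In particular, $G$ has at most $2^{k-1}$ bipartite partial duals, as shown in [9].
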